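\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\per}{per}

\begin{document}
\title[Uniform LD estimates for symmetrised empirical measures]{Optimal uniform large deviation estimates for symmetrised empirical measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V^n=\frac1n\sum_{i=1}^n\delta_{(x^n_i,x^n_{\sigma_n(i)})}$, where $\sigma_n$ is a uniform random permutation. For every array of points, every real function $f$ and every level $t$, we prove that $-\log\PP(\int f\,dV^n\ge t)$ differs from the entropy cost $J$ of this event by at most a universal multiple of $J/\log n+\log n$. Both terms are optimal. We also prove a local estimate for vector-valued functions. As a consequence, the entropy formula in the Large Deviation Principle of Trashorras extends to test functions that are unbounded, discontinuous and dependent on $n$, at every speed much larger than $\log n$. It fails at speed $\log n$.
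\end{abstract}
\maketitle

\section{Introduction and results}

Let $\mathcal Y$ be a topological space and let $I:\mathcal Y\to[0,\infty]$ be a good rate function, that is, a lower semi-continuous function with compact level sets. Non-decreasing set functions $p_n$ on $\mathcal Y$ are said to satisfy the Large Deviation Principle (LDP) at speed $s_n$ with rate function $I$ when
$$
\liminf_{n\to\infty}\frac1{s_n}\log p_n(G)\ge-\inf_GI,\qquad
\limsup_{n\to\infty}\frac1{s_n}\log p_n(F)\le-\inf_FI
$$
for all open sets $G$ and closed sets $F$. For random variables this refers to their laws, see \cite{DZ}.

Our setting is a triangular array $(x^n_i)_{1\le i\le n}$ of points of a set $\Sigma$, with repetitions allowed, and a permutation $\sigma_n$ uniformly distributed over $\mathfrak S_n$. We put
$$
\mu^n=\frac1n\sum_{i=1}^n\delta_{x^n_i},\qquad V^n=\frac1n\sum_{i=1}^n\delta_{(x^n_i,x^n_{\sigma_n(i)})}.
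$$
We write $\nu(f)=\int f\,d\nu$, $H$ for relative entropy, and $\Pi(\mu)$ for the set of probability measures on $\Sigma^2$ with both marginals equal to $\mu$. Trashorras \cite[Theorem 1]{T} proved that if $\Sigma$ is Polish and $\mu^n\to\mu$ weakly, then the symmetrised empirical measures $V^n$ satisfy the LDP at speed $n$ in the weak topology. The rate function $\mathcal I$ equals $H(\cdot|\mu\otimes\mu)$ on $\Pi(\mu)$ and $+\infty$ elsewhere. This describes $V^n(f)$ for a fixed, bounded and continuous $f$.

A precursor is Woodworth's theorem on rank statistics \cite{W}, in which the scores must converge uniformly when integrated against densities with uniform marginals. The LDP was later reproved for permutons \cite{Mu,KKRW}, and extended to bootstrapped measures \cite{TW} and to permutations sampled from a permuton \cite{BDMW}. The Laplace transform of $V^n(f)$ is a normalised permanent. Its exponential order is known for bounded $f$ \cite{BIP,BN}, and its exact asymptotics were recently found for smooth and then for continuous $f$ \cite{Tr,DLP}. Deviations in the Gaussian zone are treated in \cite{Fr} under a Bernstein condition. Without assumptions, the Laplace transform is controlled from below by the van der Waerden inequality \cite{E,Fa} and from above by an inequality of Bristiel and Caputo \cite{BC}. The latter gives upper bounds on probabilities. Lower bounds on probabilities do not follow, because a Laplace transform only determines a convex envelope. We prove such lower bounds here.

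For $f:\Sigma^2\to\mathcal Y$, with $\mathcal Y$ a real vector space, and $A\subset\mathcal Y$, define the entropy cost
$$
J_n(f,A)=n\inf\left\{H(\nu|\mu^n\otimes\mu^n):\ \nu\in\Pi(\mu^n),\ \nu(f)\in A\right\}.
$$
Let $\kappa_n=\log n!/(n\log n)$, so that $1-1/\log n\le\kappa_n\le1$. The letter $C$ denotes universal constants. Our main result makes no assumption on the array, the function or the level.

\begin{theorem}
For every $n\ge2$, every $f:\Sigma^2\to\RR$ and every $t\in\RR$, the cost $J=J_n(f,[t,\infty))$ satisfies
\begin{equation}\label{main}
\kappa_nJ\ \le\ -\log\PP(V^n(f)\ge t)\ \le\ J+C\left(\frac J{\log n}+\log n\right).
\end{equation}
The first inequality can be an equality. The second becomes false if either of its two error terms is multiplied by a factor tending to $0$.
\end{theorem}

Thus $\log\PP(V^n(f)\ge t)\sim-J$ uniformly as $J/\log n\to\infty$. This range cannot be enlarged (Section \ref{opt}).

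For vector-valued $f$, the values of $V^n(f)$ can only be located up to the effect of a few transpositions. Given a norm on $\RR^d$ and $f:\Sigma^2\to\RR^d$, we therefore put
$$
\omega=\frac1n\max_{i,i',j,j'}\left\|f(x^n_i,x^n_j)+f(x^n_{i'},x^n_{j'})-f(x^n_i,x^n_{j'})-f(x^n_{i'},x^n_j)\right\|.
$$
We denote by $A^r$ the closed $r$-neighbourhood of $A$.

\begin{theorem}
Let $n\ge2$, $f:\Sigma^2\to\RR^d$ and $c_d=Cd\log(2d)$. For every $A\subset\RR^d$,
$$
\PP(V^n(f)\in A^{c_d\omega})\ge n^{-c_d}e^{-J_n(f,A)},\qquad
\PP(V^n(f)\in A)\le(2n+1)^de^{-\kappa_nJ_n(f,A^{2\omega})}.
$$
\end{theorem}

The set $A$ may be a single point. These estimates give a necessary and sufficient condition for the LDP, for any family of test functions.

\begin{theorem}
Let $\mathcal A$ be a set and endow $\RR^{\mathcal A}$ with the product topology. Let $f_n:\Sigma^2\to\RR^{\mathcal A}$ be arbitrary maps, and let $I$ be a good rate function with a single zero. If $s_n/\log n\to\infty$, then $V^n(f_n)$ satisfies the LDP at speed $s_n$ with rate function $I$ if and only if the set functions $e^{-J_n(f_n,\cdot)}$ do. This equivalence fails in general at every speed $s_n\to\infty$ with $s_n\le\log n$.
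\end{theorem}

As an application, integrability of the score function is enough for the large deviations of a linear rank statistic.

\begin{theorem}
Let $x^n_i=i/n$, let $\mu$ be Lebesgue measure on $[0,1]$ and let $f\in L^1([0,1]^2)$. Let $f_n(\frac in,\frac jn)$ be the average of $f$ over $(\frac{i-1}n,\frac in]\times(\frac{j-1}n,\frac jn]$, and put
$$
I_f(t)=\inf\{\mathcal I(\nu):f\in L^1(\nu),\ \nu(f)\ge t\}.
$$
Then $\frac1n\log\PP(V^n(f_n)\ge t)\to-I_f(t)$ for every real $t\ne\sup\{s:I_f(s)<\infty\}$.
\end{theorem}

\noindent{\bf Remarks}\\
1) Theorem 1 of \cite{T} follows from Theorem 3 with $s_n=n$ and $\mathcal A=C_b(\Sigma^2)$. Indeed, any sequence $\nu^n\in\Pi(\mu^n)$ is tight with limit points in $\Pi(\mu)$, and $H$ is jointly lower semi-continuous. This gives the bound on $J_n$ for closed sets. For open sets, take a kernel that carries $\mu$ to $\mu^n$ with displacement tending to $0$ in probability, and apply it independently to both coordinates of $\nu\in\Pi(\mu)$. The resulting $\nu^n\in\Pi(\mu^n)$ converge to $\nu$, and $H(\nu^n|\mu^n\otimes\mu^n)\le H(\nu|\mu\otimes\mu)$.\\
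2) Theorem 1 also covers random arrays independent of $\sigma_n$, as in \cite[Theorem 2]{T}, with no assumption on their law. For measurable $f$, conditioning on the array and using Jensen's inequality gives \eqref{main} with $-\log\EE e^{-J}$ in place of $J$.\\
3) The upper bounds on probabilities in Theorems 1 and 2 are direct consequences of \cite{BC}. The lower bounds are, to our knowledge, new. Their difficulty is that linear statistics need not concentrate under a tilted law on $\mathfrak S_n$: such a law can be shared between two permutations that differ along one long cycle. We show that its logarithmic density concentrates all the same. We do not know whether the factor $\log(2d)$ in Theorem 2 is needed.

\medskip
Sections 2 to 5 prove the four theorems in order.

\section{Proof of Theorem 1}

We view permutations as perfect matchings between $n$ rows $i$ and $n$ columns $j$. The letter $e$ denotes an edge $(i,j)$ and $v$ a vertex of either kind. Let $U$ be the uniform law on $\mathfrak S_n$, let $\Ent$ and $\Inf$ denote Shannon entropy and mutual information, and let $L=\log n$. We often use
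\begin{equation}\label{hel}
\gamma(x,y):=x\log\frac xy-x+y\ \ge\ (\sqrt x-\sqrt y)^2\ \ge\ \frac{(x-y)^2}{2(x+y)}.
\end{equation}
Put $a_{ij}=f(x^n_i,x^n_j)/n$ and $S(\sigma)=\sum_{e\in\sigma}a_e$, so that $V^n(f)=S(\sigma_n)$. For a bi-stochastic matrix $P$ let
$$
D(P)=\sum_eP_e\log(nP_e)=\sum_e\gamma(P_e,1/n)\le nL.
$$
Then $J_n(f,A)=\inf\{D(P):\langle a,P\rangle\in A\}$. Indeed, a measure $\nu\in\Pi(\mu^n)$ with density $p$ gives the matrix $P_{ij}=p(x^n_i,x^n_j)/n$, for which $D(P)=nH(\nu|\mu^n\otimes\mu^n)$. Conversely, $P$ gives the measure $\frac1n\sum P_{ij}\delta_{(x^n_i,x^n_j)}$, whose relative entropy is at most $D(P)/n$.

\subsection{Known inequalities}

The marginal matrix of a law $Q$ on $\mathfrak S_n$ is $P_e=Q(e\in\sigma)$. Bristiel and Caputo \cite{BC} proved that $\per W\le\prod_i(\sum_jW_{ij}^{1/\kappa_n})^{\kappa_n}$ for every non-negative matrix $W$. Take $W_e=P_e^{\kappa_n}$. Since $\Ent(Q)+\sum_eP_e\log W_e\le\log\per W$, we get
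\begin{equation}\label{bc}
H(Q|U)\ge\kappa_nD(P).
\end{equation}
For convex $A$, the choice $Q=U(\cdot|S\in A)$ yields
\begin{equation}\label{conv}
U(S\in A)\le e^{-\kappa_nJ_n(f,A)}.
\end{equation}
This contains the first inequality in \eqref{main}.

We call $Q$ a Gibbs law if $Q(\sigma)=\prod_{e\in\sigma}W_e/\per W$ for a positive matrix $W$. By Sinkhorn's theorem \cite{S} we may take $W$ bi-stochastic. Then $\per W\ge n!/n^n$ by \cite{E,Fa}, which can be written as
\begin{equation}\label{vdw}
H(Q|U)+\sum_e\gamma(P_e,W_e)\le D(P).
\end{equation}
The law of maximal entropy with a given positive marginal matrix is a Gibbs law. By compactness it follows that
\begin{equation}\label{real}
\text{every bi-stochastic $P$ is the marginal matrix of a law $Q$ with }H(Q|U)\le D(P).
\end{equation}

A polynomial with non-negative coefficients is stable if it is zero or has no root with all coordinates in the open upper half-plane. We use the following standard facts, see \cite{Wa,G}. Stability is preserved by substituting non-negative affine forms for the variables, by differentiating in a non-negative direction, and by keeping only the multi-affine monomials. A non-zero stable $p$ has $\log p$ concave on the positive orthant, with all second partial derivatives non-positive. Finally, Gurvits \cite{G} proved that if $p(z_1,\dots,z_r)$ is stable and homogeneous of degree $r$, then the coefficient of $z_1\cdots z_r$ is at least $r!\,r^{-r}\inf_{z>0}p(z)/(z_1\cdots z_r)$.

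We put $\lambda_r=\log(r!\,e^r/r^r)$ and $\lambda_0=0$. Stirling's bounds give $0\le\lambda_r-\frac12\log(r+1)\le1$. Hence, by convexity in $m$,
\begin{equation}\label{stir}
\lambda_n-\lambda_{n-m}\le1+\tfrac12\log\tfrac{n+1}{n+1-m}\le1+mL/n\qquad(0\le m\le n).
\end{equation}

\subsection{Two entropy estimates}\label{two}

In this subsection and the next, $n$ exceeds a large universal constant. The permutation $\sigma$ has a Gibbs law $Q$ with weights $W$ and marginal matrix $P$. We fix a function $Y$ of $\sigma$ taking each of the values $+$ and $-$ with probability $1/2$. Superscripts denote conditioning, as in $Q^Y$ and $P^Y$. Put
$$
N=1+H(Q|U)/L.
$$
Since $\EE H(Q^Y|U)=H(Q|U)+\log2$, inequality \eqref{bc} bounds $D(P)$ and $D(P^\pm)$ by $CNL$. Also $\gamma(x,1/n)\ge xL/3$ for $x\ge n^{-1/2}$. Therefore
\begin{equation}\label{mass}
\sum_{e:\,P'_e\ge n^{-1/2}}P'_e\le CN\qquad\text{for }P'\in\{P,P^+,P^-\}.
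\end{equation}

Fix $\eta\in[L^{-20},2^{-16}]$. An edge is heavy if $P_e\ge\eta$ and light otherwise. Let $\mathcal H$ be the set of heavy edges, $m$ the number of rows it meets, and $M=\sigma\cap\mathcal H$. Let $\xi_v$ be the indicator that $M$ does not cover $v$. We put
$$
\ell_v=\EE\xi_v>0,\qquad u_v=1-\ell_v,\qquad\pi_{ij}=P_{ij}/\ell_i\quad\text{for light }(i,j),
$$
with the convention $0/0=0$ in the conditional versions. Each $u_v$ is either $0$ or at least $\eta$, so \eqref{mass} gives
\begin{equation}\label{heavy}
\sum_vu_v\le CN,\qquad m\le|\mathcal H|\le CN/\eta,\qquad\sum_v\Ent(\xi_v)\le CN\log(1/\eta).
\end{equation}

We shall bound $\Ent(Q)$ from both sides. The entropy of $M$, which we cannot compute, appears in both bounds and will cancel. The first bound uses the capacity method of \cite{G}, with fractional exponents as in \cite{AO}, and applies Jensen's inequality to a generating polynomial as in \cite{AOV}.

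\begin{lemma}\label{low}
For every finite-valued random variable $Z$ defined jointly with $\sigma$,
\begin{multline*}
\Ent(Q)\ge\Ent(M|Z)+\EE\sum_j\ell^Z_j\log\ell^Z_j+\EE\sum_i\gamma(u^Z_i,u_i)\\
-\sum_{e\ \mathrm{light}}P_e\log\pi_e-\sum_i\ell_i+\lambda_{n-m}.
\end{multline*}
\end{lemma}

\begin{proof}
Summing over all matchings $M'\subset\mathcal H$, define
$$
h(x,y)=\sum_{M'}\ \prod_{e\in M'}W_e\prod_{j\text{ not covered}}x_j\prod_{i\text{ covered}}y_i.
$$
This is the multi-affine part of $\prod_j(x_j+\sum_{i:(i,j)\in\mathcal H}W_{ij}y_i)$, so it is stable and homogeneous of degree $n$. So is $p(z,y)=h(x(z),y)$, where $x_j(z)=\sum_{i:(i,j)\text{ light}}W_{ij}z_i$. We obtain $\per W$ from $p$ by applying $\partial_{z_i}+\partial_{y_i}$ at $z_i=y_i=0$ for each row $i$ in turn. Let
$$
K=\inf_{z,y>0}\ p(z,y)\Big/\prod_iz_i^{\ell_i}y_i^{u_i}.
$$

\noindent\underline{\it Step 1.} Let $q(z,y)$ be a stable polynomial in two variables, affine in $y$, and let $\ell=1-u\in(0,1)$. We claim that
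\begin{equation}\label{loc}
(\partial_z+\partial_y)q(0,0)\ge e^{-\ell}\ell^\ell\inf_{z,y>0}q(z,y)/(z^\ell y^u).
\end{equation}
By considering $q(z+\varepsilon,y+\varepsilon)$ and letting $\varepsilon\to0$, we may assume $q(0,0)>0$, and then $q(0,0)=1$. Take $\alpha>\partial_zq(0,0)$ and $\beta>\partial_yq(0,0)$. The second derivatives of $\log q$ are non-positive, so
$$
q(z,y)\le q(z,0)q(0,y)\le e^{\alpha z}(1+\beta y).
$$
At $z=\ell/\alpha$ and $y=u/(\ell\beta)$, the ratio in \eqref{loc} is thus at most
$$
e^\ell\ell^{-\ell}(\alpha/\ell)^\ell(\beta/u)^u\le e^\ell\ell^{-\ell}(\alpha+\beta).
$$
This proves \eqref{loc}. Apply it successively to the $m$ rows that meet $\mathcal H$. What remains is stable and homogeneous of degree $n-m$ in $n-m$ variables $z_i$, all with $\ell_i=1$. Gurvits' theorem gives
\begin{equation}\label{cap}
\log\per W\ge\log K+\sum_i(\ell_i\log\ell_i-\ell_i)+\lambda_{n-m}.
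\end{equation}

\noindent\underline{\it Step 2.} Only the variables $y_i$ with $u_i>0$ occur in $h$. The random point with coordinates $x_j\ell^Z_j/\ell_j$ and $y_iu^Z_i/u_i$ has mean $(x,y)$. We use the concavity of $\log h$, and then Gibbs' variational inequality with the law of $M$ given $Z$:
$$
\log h(x,y)\ge\Ent(M|Z)+\sum_{e\in\mathcal H}P_e\log W_e+\EE\sum_j\ell^Z_j\log\frac{x_j\ell^Z_j}{\ell_j}+\EE\sum_iu^Z_i\log\frac{y_iu^Z_i}{u_i}.
$$
By the log-sum inequality, $\ell_j\log(x_j(z)/\ell_j)\ge\sum_{i:(i,j)\text{ light}}P_{ij}\log(W_{ij}z_i/P_{ij})$. Hence
\begin{multline*}
\log K\ge\Ent(M|Z)+\sum_eP_e\log W_e-\sum_{e\text{ light}}P_e\log P_e\\
+\EE\sum_j\ell^Z_j\log\ell^Z_j+\EE\sum_i\gamma(u^Z_i,u_i).
\end{multline*}
We conclude with \eqref{cap} and the identity $\log\per W=\Ent(Q)+\sum_eP_e\log W_e$.
\end{proof}

The second bound reveals the rows in random order, as in \cite{R,AR}, after a conditioning that weakens correlations, as in \cite{Mo,RT}.

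\begin{lemma}\label{up}
There is a finite-valued $Z$, of which $Y$ is a function, such that
\begin{multline*}
\Ent(Q)\le\Ent(M|Z)+\EE\sum_j\ell^Z_j\log\ell^Z_j-\EE\sum_{e\ \mathrm{light}}P^Y_e\log\pi^Y_e\\
-\sum_i\ell_i+\lambda_n+\log2+CN\eta^{1/10}.
\end{multline*}
\end{lemma}

\begin{proof}
Put $\delta=\eta^{1/8}\in[L^{-5/2},1/4]$. All error terms below will be at most $CN\delta\log(1/\delta)\le CN\eta^{1/10}$.

\smallskip
\noindent\underline{\it Step 1.} Let $A$ contain each column with probability $\rho$, independently of the other columns and of $\sigma$. Put $Z=(Y,A,(\xi_j)_{j\in A})$. Differentiating in $\rho$ gives
$$
-\frac d{d\rho}\Ent(\xi_i|Z)=\frac1{1-\rho}\sum_j\Inf(\xi_i;\xi_j|Z).
$$
By \eqref{heavy} we can therefore fix $\rho\le\delta$ such that $\sum_{i,j}\Inf(\xi_i;\xi_j|Z)\le CN\delta^{-1}\log(1/\delta)$. Moreover $\Inf(\sigma;Z)\le\log2+\delta\sum_j\Ent(\xi_j)$, so
\begin{equation}\label{chain}
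\Ent(Q)\le\Ent(M|Z)+\Ent(\sigma|M,Z)+\log2+CN\delta\log(1/\delta).
\end{equation}
For a given value of $Z$, the mutual information of $\xi_i$ and $\xi_j$ is a sum of four terms $\gamma(\cdot,\cdot)$. By \eqref{hel}, the term for $\xi_i=\xi_j=0$ is at least $\Cov(\xi_i,\xi_j|Z)^2/(4u^Z_i)$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{pin}
\sum_{(i,j)\text{ light}}P_{ij}\,\EE|\Cov(\xi_i,\xi_j|Z)|\le\Big(4\sum_iu_i\Big)^{1/2}\Big(\eta\sum_{i,j}\Inf(\xi_i;\xi_j|Z)\Big)^{1/2}\le CN\delta^3.
\end{equation}

\noindent\underline{\it Step 2.} Let $q_{ij}=\pi^Y_{ij}/\max(\ell^Z_j,\delta)$ on light edges and $q_{ij}=0$ on heavy edges. Let $R_i=\sum_jq_{ij}\xi_j\le1/\delta$, and define
$$
\Phi(q,R)=\frac1n\sum_{r=0}^{n-1}\log\Big(q+\frac r{n-1}(R-q)\Big),\qquad\phi(q)=\Phi(q,1).
$$
Given $(M,Z)$, reveal the values $\sigma(i)$ in an independent uniform order. If $\xi_i=0$, then $\sigma(i)$ is already known. If $\xi_i=1$, bound its conditional entropy by its cross entropy with respect to the law proportional to $q_{ij}\xi_j$ on the columns not used by earlier rows. Given $\sigma$, $Z$ and the number $r$ of later rows, the normalising constant of that law has mean $q_{i\sigma(i)}+\frac r{n-1}(R_i-q_{i\sigma(i)})$. Since $r$ is uniform, Jensen's inequality gives
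\begin{equation}\label{code}
\Ent(\sigma|M,Z)\le\EE\sum_{i:\,\xi_i=1}\big[\Phi(q_{i\sigma(i)},R_i)-\log q_{i\sigma(i)}\big].
\end{equation}
The terms $-\log q_{i\sigma(i)}$ contribute
$$
-\EE\sum_{e\text{ light}}P^Y_e\log\pi^Y_e+\EE\sum_j\ell^Z_j\log\max(\ell^Z_j,\delta).
$$
Replacing the maximum by $\ell^Z_j$ changes this by at most $\delta\,\EE\#\{j:\ell^Z_j<\delta\}\le2\delta\sum_ju_j$. Also $\phi(1/n)=-1+\lambda_n/n$, so $\phi(1/n)\sum_i\ell_i\le\lambda_n-\sum_i\ell_i$. In view of \eqref{chain} and \eqref{code}, it remains to prove
\begin{equation}\label{rest}
\EE\sum_{i:\,\xi_i=1}\big[\Phi(q_{i\sigma(i)},R_i)-\phi(1/n)\big]\le CN\delta\log(1/\delta).
\end{equation}

\noindent\underline{\it Step 3.} For $0<q<1$ we have
\begin{equation}\label{phi}
\phi(q)-\phi(1/n)\le\sqrt q,\qquad0\le q\phi'(q)\le\frac1n+\sqrt q,\qquad\phi'(1/n)\le1+L.
\end{equation}
For the first bound, a binomial variable with parameters $n-1$ and a uniform $s\in[0,1]$ is uniform on $\{0,\dots,n-1\}$. Jensen's inequality then gives
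$$
\phi(q)\le\int_0^1\log(q+s(1-q))\,ds=-1+\frac{q\log(1/q)}{1-q}\le-1+\sqrt q.
$$
The other two follow from $q\phi'(q)\le\frac1n+\int_0^1\frac q{q+s}\,ds$ and $\phi'(1/n)\le\sum_{r=1}^n1/r$.

Each summand in \eqref{rest} is at most $1+\log(1/\delta)$. So the rows with $\ell^Y_i<\delta$ contribute at most $2\delta(1+\log(1/\delta))\sum_iu_i$. From now on we consider only the other rows. For them $q_{ij}\le P^Y_{ij}/\delta^2\le2P_{ij}/\delta^2\le2\delta^6$ on light edges. The function $\Phi$ is concave and $\partial_R\Phi(q,1)=1-q\phi'(q)$, so
$$
\Phi(q,R)\le\phi(q)+(R-1)+q\phi'(q)(1-R)^+.
$$
We treat the last two terms first. Since $\EE[R_i|Z]\le1$, we have
$$
\EE[\xi_i(R_i-1)|Z]\le\sum_jq_{ij}|\Cov(\xi_i,\xi_j|Z)|,
$$
and by \eqref{pin} the terms $R-1$ contribute at most $CN\delta$. Since $(1-R_i)^+\le\frac2\delta\sum_jP_{ij}(1-\xi_j)$, the terms $q\phi'(q)(1-R)^+$ contribute at most $C\delta^2\sum_ju_j\le CN\delta$.

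For the terms $\phi(q_e)-\phi(1/n)$ we split the light edges $e\in\sigma$ into three groups. Those with $P^Y_e\ge n^{-1/2}$ contribute at most $CN\delta^3$, by \eqref{mass} and \eqref{phi}. Among the others, those that share a vertex with an edge of $\mathcal H$ contribute at most $2|\mathcal H|n^{-1/4}/\delta$. Let $\mathcal B$ be the set of all edges with $P^Y_e<n^{-1/2}$ that share no vertex with an edge of $\mathcal H$. On $\mathcal B$ we have $q_e=P^Y_e$. Moreover
$$
\sum_{e\in\mathcal B}(P^Y_e-1/n)=\sum_{e\notin\mathcal B}(1/n-P^Y_e)\le2|\mathcal H|.
$$
By concavity of $\phi$ and \eqref{hel}, the third group contributes at most
$$
\phi'(1/n)\,\EE\sum_{e\in\mathcal B}P^Y_e(P^Y_e-1/n)\le(1+L)\big(4n^{-1/2}\,\EE D(P^Y)+2|\mathcal H|/n\big).
$$
As $\eta\ge L^{-20}$, the last two contributions are at most $CN\delta$. This proves \eqref{rest}.
\end{proof}

\subsection{A concentration result}

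\begin{lemma}\label{conc}
We have $|H(Q^+|U)-H(Q^-|U)|\le C(N+L\sqrt N)$.
\end{lemma}

\begin{proof}
Compare Lemmas \ref{low} and \ref{up}. By convexity $\EE\gamma(u^Z_i,u_i)\ge\EE\gamma(u^Y_i,u_i)$. Together with \eqref{stir} and \eqref{heavy}, this gives
$$
G_\eta:=\EE\sum_i\gamma(u^Y_i,u_i)+\EE\sum_{(i,j)\text{ light}}\gamma(P^Y_{ij},\ell^Y_i\pi_{ij})\le C(1+N\eta^{1/10}).
$$
By \eqref{hel} and the Cauchy--Schwarz inequality,
\begin{equation}\label{scale}
\EE\Big|\sum_{e:\,P_e\ge\eta}(P^Y_e-P_e)\Big|\le\EE\sum_i|u^Y_i-u_i|\le C(\sqrt N+N\eta^{1/20}).
\end{equation}
By \eqref{mass}, this also holds for $2^{-16}\le\eta\le1$.

Put $g_e=\log(nP_e)$. Since $D(P^Y)\ge\langle g,P^Y\rangle$, inequality \eqref{bc} shows that $H(Q^Y|U)-\langle g,P^Y\rangle\ge-CN$. By \eqref{vdw} this difference has mean at most $\log2$, so its absolute value is at most $CN$. It therefore suffices to bound $\EE|\langle g,P^Y-P\rangle|$.

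Let $\eta_0=L^{-20}$ and write
$$
g_e=\bar g_e+\int_{\eta_0}^1\mathbf 1_{\{P_e\ge\eta\}}\frac{d\eta}\eta,\qquad\bar g_e=\log(n\min(P_e,\eta_0)).
$$
By \eqref{scale}, the integral contributes at most $C(N+\sqrt N\log L)$. For $\bar g$ we take $\eta=\eta_0$. Denoting by $\sum'$ the sum over the light edges of row $i$, we have
$$
\sum_j\bar g_{ij}(P^Y_{ij}-P_{ij})={\sum}'g_{ij}(P^Y_{ij}-\ell^Y_i\pi_{ij})+(u^Y_i-u_i)\Big[\log(n\eta_0)-{\sum}'\pi_{ij}g_{ij}\Big].
$$
The inequality $z\log^2z\le CL\gamma(z,1)$ on $[0,n]$ gives $\sum_eP_eg_e^2\le CNL^2$. By \eqref{hel} and Cauchy--Schwarz again, the first terms contribute at most $CL\sqrt{NG_{\eta_0}}\le C(N+L\sqrt N)$ in total.

The bracket lies in $[0,L+\log(1/\ell_i)]$, because $\sum'\pi_{ij}\log(n\pi_{ij})\ge0$. Moreover $\EE|u^Y_i-u_i|\log(1/\ell_i)\le2\ell_i\log(1/\ell_i)\le2u_i$. By \eqref{heavy} and \eqref{scale}, the second terms also contribute at most $C(N+L\sqrt N)$.
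\end{proof}

\subsection{Proof of the lower bound on the probability}

We now prove the second inequality in \eqref{main}. We may assume $t\le\max S$, since otherwise $J=\infty$ by Birkhoff's theorem. Then $U(S\ge t)\ge1/n!$, so we may assume that $n$ is large. We may also assume $U(S\ge t)<1/2$.

Let $\psi(\theta)=\log\int e^{\theta S}dU$. By continuity there is $\theta>0$ such that the Gibbs law $Q=e^{\theta S-\psi(\theta)}U$ gives mass $1/2$ to $\{S\ge t\}$. Let $Y=+$ on this event and $Y=-$ off it. Applying \eqref{real} to a matrix that achieves $J$, and then Gibbs' variational inequality, we get
\begin{equation}\label{cher}
\theta t-\psi(\theta)\le J.
\end{equation}

\subsubsection{Large costs}
By \eqref{cher}, $H(Q^-|U)\le J+\log2$. Lemma \ref{conc} gives
\begin{equation}\label{first}
-\log U(S\ge t)\le H(Q^+|U)\le J+C(N+L\sqrt N).
\end{equation}
The right-hand side also bounds $H(Q|U)=(N-1)L$. As $n$ is large, it follows that
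\begin{equation}\label{NJ}
N\le C(1+J/L).
\end{equation}
If $N\ge L^2$, then $L\sqrt N\le N$ and \eqref{main} is proved.

Whatever the value of $N$, \eqref{first}, \eqref{NJ} and $J\le nL$ give $-\log U(S\ge t)\le J+Cn$. After enlarging $C$, this holds for all $n$, $a$ and $t$. If a law $Q'$ satisfies $\int S\,dQ'\ge t$, then $J\le H(Q'|U)+n$ by \eqref{bc}. Hence
\begin{equation}\label{count}
\log\#\{\sigma:S(\sigma)\ge t\}\ge\Ent(Q')-Cn.
\end{equation}
If $Q'$ is carried by the perfect matchings of a subgraph, then \eqref{count} holds with only those matchings counted. To see this, give the other edges sufficiently negative values $a_e$.

\subsubsection{Small costs}
Assume now $N\le L^2$. We shall apply \eqref{count} to graphs with $O(N)$ rows. To find them we adapt the canonical paths of Jerrum and Sinclair \cite{JS}. Heavy and light refer to $\eta=L^{-20}$, and $W$ is the bi-stochastic weight matrix of $Q$.

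\smallskip
\noindent\underline{\it Step 1.} Call an edge weak if $W_e<1/(4n)$. Call a vertex bad if more than $n/4$ of its edges are weak, and an edge free if neither endpoint is bad. By \eqref{hel} and \eqref{vdw},
$$
\sum_e(\sqrt{W_e}-n^{-1/2})^2\le4D(P)\le CL^3,
$$
so there are at most $L^4$ bad vertices. Let $b_v$ be the $Q$-probability that $v$ is matched to a bad vertex. Then $\sum_vb_v\le L^4$. Let $\mathcal C$ consist of the bad vertices and those with $b_v\ge L^{-5}$, so that $|\mathcal C|\le2L^9$.

Let $\sigma$ and $\tau$ be independent with law $Q$. The probability that one of them has a light edge with both endpoints in $\mathcal C$ is at most $8L^{-2}$. The probability that some $v\notin\mathcal C$ is matched to a bad vertex in both is at most $\sum_{v\notin\mathcal C}b_v^2\le1/L$. Using also \eqref{heavy} and Markov's inequality, we see that with probability at least $1/5$:
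\begin{enumerate}
\item[(a)] $S(\sigma)<t\le S(\tau)$;
\item[(b)] $\sigma$ and $\tau$ have at most $CN$ heavy edges;
\item[(c)] every light edge of $\sigma\cup\tau$ is free or adjacent to a free edge of $\sigma\cup\tau$.
\end{enumerate}

\noindent\underline{\it Step 2.} Fix such a pair, and colour $\sigma$ red and $\tau$ blue. Their symmetric difference consists of alternating cycles. Order these cycles and give each an orientation and a starting point, by a rule that ignores the colours. We pass from $(\sigma,\tau)$ to $(\tau,\sigma)$ by exchanging the colours on one cycle after another.

If the current cycle has free edges $e_0,\dots,e_{p-1}$, in this order, we insert an intermediate stage for each $1\le r<p$. At that stage, we exchange the colours strictly between $e_0$ and $e_r$, and delete $e_0$ and $e_r$. Each colour class is then a matching, and none of its uncovered vertices is bad. Given an uncovered row $i$ and column $j$, the matching has an edge $(i',j')$ such that neither $(i,j')$ nor $(i',j)$ is weak, because $n-2>n/2$. We replace $(i',j')$ by these two edges. Two such operations in total make both matchings perfect. The deletions and replacements are undone before the next stage is formed.

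We obtain pairs of permutations $(\sigma_k,\tau_k)$ leading from $(\sigma,\tau)$ to $(\tau,\sigma)$, with three properties.
\begin{enumerate}
\item[(i)] $Q(\sigma_k)Q(\tau_k)\ge(4n)^{-4}Q(\sigma)Q(\tau)$, because all $W_e\le1$.
\item[(ii)] A given pair occurs as some $(\sigma_k,\tau_k)$ for at most $n^C$ pairs $(\sigma,\tau)$. Indeed, $(\sigma,\tau)$ is recovered from $k$ and the bounded list of deleted and added edges with their colours.
\item[(iii)] Each $\sigma_k$ has at most $CN$ heavy edges, and $\sigma_k\triangle\sigma_{k+1}$ has at most $C$ light edges. Indeed, by (c), an arc between consecutive free edges has at most two light edges, and a cycle without free edges has none.
\end{enumerate}

\noindent\underline{\it Step 3.} Let $\Lambda$ be a matching of light edges with $n-|\Lambda|\le CN$, and let $E$ be a set of at most $C$ other light edges. Let $F=F(\Lambda,E)$ be the set of permutations whose light edges outside $E$ are exactly those of $\Lambda$. Put $F^+=F\cap\{S\ge t\}$ and $F^-=F\cap\{S<t\}$. A permutation belongs to at most $n^C$ of the sets $F$, since together with $E$ it determines $\Lambda$.

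By (a) and (iii), each pair from Step 1 has $\sigma_k\in F^-$ and $\sigma_{k+1}\in F^+$ for some $k$ and some such $F$. By (i) and (ii), the pairs that lead to a given $F$ have probability at most $n^CQ(F^-)$, and also at most $n^CQ(F^+)$. Writing $w_F=\min(Q(F^-),Q(F^+))$, we obtain
$$
\sum_Fw_F\ge n^{-C}.
$$

If $w_F>0$, let $Q'$ be the mixture of $Q(\cdot|F^-)$ and $Q(\cdot|F^+)$ under which $S$ has mean $t$. By concavity of entropy and \eqref{cher},
$$
\Ent(Q')\ge\log w_F+\log n!+\psi(\theta)-\theta t\ge\log w_F+\log n!-J.
$$
Once $\Lambda$ is removed, $F$ is the set of perfect matchings of a bipartite graph with at most $CN$ rows. So \eqref{count} gives $U(F^+)\ge w_Fe^{-J-CN}$. Summing over $F$ yields
$$
U(S\ge t)\ge n^{-C}e^{-J-CN}.
$$
With \eqref{NJ}, this completes the proof of \eqref{main}.

\subsection{Optimality}\label{opt}

When the points $x^n_i$ are distinct, every matrix $a$ can occur. If $S$ is the number of fixed points and $t=n$, then $J=nL$ and $U(S\ge t)=1/n!$. The first inequality in \eqref{main} is then an equality.

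Next fix $m\ge1$. Let $S$ be the number of fixed points in $\{1,\dots,m\}$ and let $t=m-\frac12$. Then $-\log U(S\ge t)=mL+O(1)$, whereas $J=(m-\frac12)L+O(1)$. The lower bound on $J$ follows from $\gamma(x,1/n)\ge xL-1$. For the upper bound, take $P_{ii}=1$ for $i<m$ and $P_{mm}=\frac12$, and spread the remaining mass evenly. So the term $\log n$ is needed, and $\log U(S\ge t)\sim-J$ can fail when $J/\log n$ has an arbitrarily large finite limit.

Finally let $2\le m\le n/8$. Take $m$ diagonal blocks of size $8$ and one of size $n'=n-8m$, and put $a_e=0$ inside the blocks. Put $a_e=1$ on the edge from the first row of each small block to the first column of the next, cyclically. Put $a_e=-n$ elsewhere. A permutation with $S>0$ uses all $m$ connecting edges, so $U(S\ge t)=(7!)^m\,n'!/n!$ for $0<t\le m$. Perturbing the matrix that is uniform on each block shows that
$$
\limsup_{t\downarrow0}J\le8m\log(n/8)+n'\log(n/n')\le CmL.
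$$
Since $\lambda_n\ge\lambda_{n'}$ and $8\log8-8-\log7!>1/10$, we get $-\log U(S\ge t)\ge J+m/10$ for small $t>0$. Taking $m$ much larger than $L$ shows that the term $J/\log n$ is needed. \hfill$\Box$

\section{Proof of Theorem 2}

We keep the notation of Section 2, now with $a_e\in\RR^d$. Replacing $a_{ij}$ by $a_{ij}-a_{i1}-a_{1j}+a_{11}$ shifts $S$ and all $\langle a,P\rangle$ by the same vector. So we may assume $\|a_e\|\le\omega$ for all $e$, and also $\omega>0$. Then $\|S\|\le n\omega$, and a volume argument covers the range of $S$ by at most $(2n+1)^d$ closed balls of radius $\omega$. Applying \eqref{conv} to the balls that meet $A$ proves the second inequality.

The first inequality rests on an approximate log-concavity of the law of $S$. Necklace splitting was used in \cite{GRSZ} to interpolate between two matchings. We combine it with the encoding of \cite{JS} in order to count the results.

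\begin{lemma}\label{mid}
For all $A,B\subset\RR^d$,
$$
U\Big(S\in\big(\tfrac12(A+B)\big)^{9d\omega}\Big)\ge n^{-Cd}\sqrt{U(S\in A)\,U(S\in B)}.
$$
\end{lemma}

\begin{proof}
Let $S(\sigma)\in A$ and $S(\tau)\in B$. The multigraph formed by $\sigma$ and $\tau$ is a union of even cycles, a double edge being a cycle of length two. List its edges $e_1,\dots,e_{2n}$ by going round one cycle after another, according to a rule that depends only on the multigraph. Put $\varepsilon_l=1$ for the edges of $\sigma$ and $\varepsilon_l=-1$ for those of $\tau$.

The Hobby--Rice theorem \cite{HR} states that for an integrable $\varphi:[0,2n]\to\RR^d$ there is a $\{\pm1\}$-valued step function $\chi$, with at most $d$ jumps, such that $\int\chi\varphi=0$. Apply it with $\varphi=\varepsilon_la_{e_l}$ on $(l-1,l]$ and move each jump to a nearest integer. This gives signs $\chi_l$, with at most $d$ changes, such that $\|\sum_l\chi_l\varepsilon_la_{e_l}\|\le d\omega$.

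Split the edges into two classes according to the sign of $\chi_l\varepsilon_l$. The two edges at a vertex fall in the same class only at a sign change, or at the closing vertex of a cycle that contains one. There are at most $2d$ such vertices. Delete their edges, at most $4d$ in all. Both classes are now matchings, and adding at most $4d$ edges completes them to permutations $\sigma'$ and $\tau'$. Both $S(\sigma')$ and $S(\tau')$ are within $9d\omega$ of $\frac12(S(\sigma)+S(\tau))$.

The pair $(\sigma,\tau)$ is recovered from $(\sigma',\tau')$, the signs $\chi_l$, and the deleted and added edges with their classes. So the map $(\sigma,\tau)\mapsto(\sigma',\tau')$ is at most $n^{Cd}$-to-one.
\end{proof}

Let $P$ be bi-stochastic and let $Q$ be given by \eqref{real}. Partition the range of $S$ into at most $(2n+1)^d$ cells, each contained in a ball of radius $\omega$. For a cell $c$ with $w_c=Q(S\in c)>0$, let $y_c$ be the mean of $S$ under $Q(\cdot|S\in c)$, and let $t_c=-\log U(\|S-y_c\|\le2\omega)$. Since $t_c\le-\log U(S\in c)$,
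$$
\sum_cw_cy_c=\langle a,P\rangle,\qquad\sum_cw_ct_c\le H(Q|U)+\Ent(w)\le D(P)+d\log(2n+1).
$$
By Carath\'eodory's theorem, the same two averages are obtained with weights carried by at most $d+2$ cells. Approximate these weights by dyadic fractions. We get a list of $2^h$ cells, with equal cells placed consecutively, whose averages of $y_c$ and $t_c$ differ from the above by at most $\omega$ and $1$ respectively.

Place this list on the leaves of a complete binary tree. For a node $b$, let $y_b$ and $t_b$ be the averages over the leaves below it. If these leaves all carry the same cell, put $k_b=0$. Otherwise call $b$ mixed and put $k_b=1+\frac12(k_{b'}+k_{b''})$, where $b'$ and $b''$ are its children. By Lemma \ref{mid} and induction,
$$
U\big(\|S-y_b\|\le(2+9dk_b)\omega\big)\ge n^{-Cdk_b}e^{-t_b}.
$$
Each generation has at most $d+1$ mixed nodes. At the root, therefore,
$$
k_b\le\sum_{r\ge0}\min(1,(d+1)2^{-r})\le C\log(2d).
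$$
Thus $U(\|S-\langle a,P\rangle\|\le c_d\omega)\ge n^{-c_d}e^{-D(P)}$. We conclude by optimising over all $P$ with $\langle a,P\rangle\in A$. \hfill$\Box$

\section{Proof of Theorem 3}

Let $p_n$ be the law of $V^n(f_n)$ and let $p'_n=e^{-J_n(f_n,\cdot)}$. Suppose that one of the two sequences satisfies the LDP, and let $y^0$ be the zero of $I$.

Fix $\alpha\in\mathcal A$ and $\varepsilon>0$. Since $I$ is good, it has a positive infimum on each of the half-spaces $\{\pm(y_\alpha-y^0_\alpha)\ge\varepsilon\}$. Either directly or by \eqref{conv}, it follows that
$$
p_n(|y_\alpha-y^0_\alpha|\ge\varepsilon)=o(n^{-2}).
$$
Let $\omega_{n,\alpha}$ be the quantity $\omega$ for the coordinate $\alpha$ of $f_n$. A suitable transposition forms $(n-2)!$ disjoint pairs of permutations on which this coordinate differs by $\omega_{n,\alpha}$. If $\omega_{n,\alpha}\ge2\varepsilon$, the probability above is therefore at least $n^{-2}$. Hence $\omega_{n,\alpha}\to0$.

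Let $B$ be a cylinder set that depends on $d$ coordinates, and let $B^\varepsilon$ be its neighbourhood for the maximum norm in these coordinates. For large $n$, Theorem 2 gives
$$
p'_n(B)\le n^{c_d}p_n(B^\varepsilon),\qquad p_n(B)\le(2n+1)^dp'_n(B^\varepsilon)^{\kappa_n}.
$$
The prefactors are $e^{o(s_n)}$, and $\kappa_n\to1$. An open set containing $y$ contains $B^\varepsilon$ for some open cylinder $B\ni y$ and some $\varepsilon>0$. So the lower bound passes from either sequence to the other.

Let $F$ be closed and $\lambda<\inf_FI$. The compact set $\{I\le\lambda\}$ is disjoint from $F$, so there are a cylinder $B\supset F$ and $\varepsilon>0$ such that it is also disjoint from the closed set $B^\varepsilon$. So the upper bound passes as well.

Finally let $s_n\to\infty$ with $s_n\le\log n$. Take distinct points and choose a real $f_n$ such that $V^n(f_n)$ is the indicator of $\{\sigma_n(1)\le\lceil ne^{-s_n}\rceil\}$. It satisfies the LDP with $I(0)=0$, $I(1)=1$ and $I=\infty$ elsewhere. Any first row of $P$ can be completed by $P_{ij}=(1-P_{1j})/(n-1)$ for $i\ge2$, and these rows add at most $1$ to $D(P)$. Hence $J_n(f_n,\{\frac12\})=\frac12s_n+O(1)$. So $p'_n$ violates the upper bound on the closed set $\{\frac12\}$. \hfill$\Box$

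\section{Proof of Theorem 4}

Write $J=J_n(f_n,[t,\infty))$. By Theorem 1 it suffices to show that $J/n\to I_f(t)$. A bi-stochastic matrix $P$ defines a measure $\nu\in\Pi(\mu)$ with density $nP_{ij}$ on the square indexed by $(i,j)$. It satisfies $\mathcal I(\nu)=D(P)/n$ and $\nu(f)=\langle a,P\rangle$. Hence $J\ge nI_f(t)$, which settles the case $I_f(t)=\infty$.

In the remaining case, the convex function $I_f$ is finite near $t$ and so continuous at $t$. Given $\varepsilon>0$, choose $\nu$ with $f\in L^1(\nu)$, $\nu(f)>t$ and $\mathcal I(\nu)<I_f(t)+\varepsilon$. Let $p$ be its density. Let $\alpha_k$ and $\beta_k$ be the marginal densities of $(p-k)^+$, and let $\varepsilon_k$ be its total mass. The densities
$$
p_k(x,y)=\frac{\min(p(x,y),k)+\alpha_k(x)+\beta_k(y)}{1+\varepsilon_k}
$$
are bounded and have uniform marginals. They converge to $p$ almost everywhere and are at most $p+2$. By dominated convergence, we may therefore assume that $p$ is bounded.

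Let $P_{ij}$ be $n$ times the $\nu$-measure of the square indexed by $(i,j)$. Jensen's inequality gives $D(P)\le n\mathcal I(\nu)$. The step functions formed by the averages of $f$ converge to $f$ in $L^1$, so $\langle a,P\rangle\to\nu(f)>t$. Hence $J\le n(I_f(t)+\varepsilon)$ for large $n$. \hfill$\Box$

\end{document}
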